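\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\empt}{\emptyset}
\newcommand{\subs}{\subset}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\DeclareMathOperator{\FF}{F}
\DeclareMathOperator{\lin}{L}
\DeclareMathOperator{\tig}{t}
\DeclareMathOperator{\w}{w}
\DeclareMathOperator{\cf}{cf}

\title[Optimal bounds for the free set number]{On the optimal bounds for the free set number of $G_\delta$-modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
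Juh\'asz, Soukup and Szentmikl\'ossy showed that the free set number of the $G_\delta$-modification $X_\delta$
of a space $X$ is at most $2^{2^{2^{\FF(X)}}}$ if $X$ is $T_2$, and at most $2^{2^{\FF(X)}}$ if $X$ is $T_3$.
We show that both bounds are best possible, and we lower them under additional assumptions:

\smallskip

\begin{itemize}
\item there is, in ZFC, a $T_2$-space $X$ with $\FF(X)=\psi(X)=\omega$ and $\FF(X_\delta)>2^{\cont}$,
and under GCH the $T_2$ bound is attained for every value of $\FF(X)$;

\smallskip

\item for every value of $\FF(X)$ it is consistent that the $T_3$ bound is attained;

\smallskip

\item PFA implies $\FF(X_\delta)\le\cont$ and $|X|\le\psi(X)^\omega$ if $X$ is $T_3$ and $\FF(X)=\omega$;

\smallskip

\item $\FF(X_\delta)\le 2^{\lin(X)\cdot\FF(X)}$ holds in ZFC for all $T_2$-spaces.
\end{itemize}
\end{abstract}

\maketitle

\section{The free set number and the known bounds}

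A sequence $\langle x_\alpha:\alpha<\eta\rangle$ in a space $X$ is {\em free} if, for all $\beta<\eta$, the sets
$\{x_\alpha:\alpha<\beta\}$ and $\{x_\alpha:\alpha\ge\beta\}$ have disjoint closures. Following \cite{JSSz}, the ranges of
such sequences are called {\em free sets}, and the supremum $\FF(X)$ of their sizes is the {\em free set number} of $X$.
We write $X_\kappa$ for $X$ with the topology generated by the $G_\kappa$-sets, that is, by the intersections of at most
$\kappa$ open sets, and $X_\delta$ for $X_\omega$.

The main result of Juh\'asz, Soukup and Szentmikl\'ossy \cite[Corollary 3.4]{JSSz} is that
\begin{equation}\label{eq:bounds}
\FF(X_\delta)\le 2^{2^{2^{\FF(X)}}}\ \text{ if $X$ is $T_2$},\qquad
\FF(X_\delta)\le 2^{2^{\FF(X)}}\ \text{ if $X$ is $T_3$}.
\end{equation}
For each of these it has been asked whether one exponentiation can be saved.
Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite[Section 2]{JShSSz} constructed a $T_2$-space with $\FF(X)=\omega$ and
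$\FF(X_\delta)=2^\cont$, and asked if $2^\cont$ is an upper bound for such spaces. Bella and Spadaro \cite{BS} proved
$\FF(X_\delta)\le\cont$ for Lindel\"of $T_3$-spaces with $\FF(X)=\omega$. They asked if the Lindel\"of property can be dropped,
and if $\FF(X_\delta)\le 2^{\FF(X)}$ holds for all $T_3$-spaces, or at least for the Lindel\"of ones.
Spadaro \cite{S} obtained this inequality for pseudoradial Lindel\"of $T_2$-spaces.

We answer these questions. Our main result, Theorem \ref{tm:T2}, gives a negative answer in ZFC to the question of
\cite{JShSSz}, and it shows that under GCH the first bound in \eqref{eq:bounds} is attained for every value of $\FF(X)$.
The second bound is consistently attained for any given value of $\FF(X)$ (Corollary \ref{cr:T3}), but for $\FF(X)=\omega$
it drops to $\cont$ under PFA (Corollary \ref{cr:PFA}). So the first question of Bella and Spadaro is independent of ZFC,
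provided that PFA is consistent. The Lindel\"of version of their second question has a positive answer, even for
$T_2$-spaces (Theorem \ref{tm:LF}).

For cardinal functions we follow \cite{Ju}; in particular, their values are infinite. We use without comment that
$\FF(X)\le\lin(X)\cdot\tig(X)$, that closed discrete sets are free, and that a free set stays free in any finer topology.
An elementary submodel always means one of $H(\vartheta)$, for a sufficiently large regular $\vartheta$, that contains
the objects under discussion. The {\em disjoint refinement lemma} is the classical fact that at most $\kappa$ sets of
infinite size $\kappa$ can be shrunk to pairwise disjoint sets of size $\kappa$.

\section{Two upper bounds}

The following form of \cite[Lemma 2.1]{JSSz} will be convenient; for $\kappa=\omega$ it also appears in \cite{BS}.

\begin{lemma}\label{lm:cover}
Let $\FF(X)\le\kappa$ and $A\subs X$. Let $\mc W$ be a family of open sets such that the closure of every
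$S\in[A]^{\le\kappa}$ is included in a member of $\mc W$. Then at most $\kappa$ members of $\mc W$ cover $A$.
\end{lemma}

\begin{proof}
If not, choose for $\alpha<\kappa^+$ first a set $W_\alpha\in\mc W$ that includes $\overline{\{x_\beta:\beta<\alpha\}}$ and then a point
$x_\alpha\in A\setm\bigcup_{\beta\le\alpha}W_\beta$. The resulting sequence is free.
\end{proof}

The inequality $\lin(X_\delta)\le2^{\lin(X)\cdot\FF(X)}$ for $T_2$-spaces is due to Carlson, Porter and Ridderbos
\cite[Theorem 2.7]{CPR}. It cannot simply be combined with an estimate of $\tig(X_\delta)$, because the latter is not bounded in terms of
$\lin(X)\cdot\FF(X)$, see \cite{BS}. The remedy is to work in $X_\kappa$, to which the tightness arguments of \cite{BS} and \cite{S} adapt.

\begin{theorem}\label{tm:LF}
If $X$ is $T_2$ and $\kappa=\lin(X)\cdot\FF(X)$, then $\lin(X_\kappa)\cdot\tig(X_\kappa)\le2^\kappa$. Consequently,
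$$\FF(X_\delta)\le\FF(X_\kappa)\le2^{\lin(X)\cdot\FF(X)}.$$
\end{theorem}

\begin{proof}
Since $X$ is $T_2$ and $\lin(X)\le\kappa$, we have the following.
\begin{enumerate}[$(*)$]
\item If $C$ is closed and $x\notin C$, then there are an open set $W\supset C$ and open neighbourhoods $V_i$ $(i<\kappa)$ of $x$
with $W\cap\bigcap_{i<\kappa}\overline{V_i}=\empt$.
\end{enumerate}
In both parts of the proof $M$ is a $\kappa$-closed elementary submodel of size $2^\kappa$.

Let $p$ be in the $X_\kappa$-closure of $A$, with $p,A\in M$, and let $U_i$ $(i<\kappa)$ be open neighbourhoods of $p$.
Let $\mc W$ consist of the open sets in $M$ that miss some $G_\kappa$-set containing $p$. By $(*)$ and elementarity,
Lemma \ref{lm:cover} applies to $\mc W$ and to each of the sets $(A\cap M)\setm U_i$. As $\mc W$ is closed under unions of size $\kappa$,
a single $W\in\mc W$ includes all these sets. Now $A\setm W$ is non-empty, so it has a point in $M$, and this point lies in
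$\bigcap_{i<\kappa}U_i$. Thus $p$ is in the $X_\kappa$-closure of $A\cap M$, and $\tig(X_\kappa)\le2^\kappa$.

Next let $\mc G\in M$ be a cover of $X$ by $G_\kappa$-sets, and suppose that $p\notin\bigcup(\mc G\cap M)$. This time let $\mc W$ consist of
the open sets in $M$ that omit $p$. Consider $S\in[X\cap M]^{\le\kappa}$ and $y\in\overline S$. By $(*)$ there are open neighbourhoods $V_i$ $(i<\kappa)$ of $y$
such that $\bigcap_{i<\kappa}\overline{V_i}$ is included in a member of $\mc G$. The set $C=\bigcap_{i<\kappa}\overline{S\cap V_i}$ contains $y$ and belongs to $M$,
so $C\subs G$ for some $G\in\mc G\cap M$. As $G$ is an intersection of open sets from $M$ and $p\notin G$, the point $y$ lies in a member of $\mc W$.
Hence $\mc W$ covers $\overline S$, and by $\lin(X)\le\kappa$ so does a single member of $\mc W$. Lemma \ref{lm:cover} now gives $W\in\mc W$ with
$X\cap M\subs W$. By elementarity $W=X$, contradicting $p\notin W$. So $\lin(X_\kappa)\le2^\kappa$.
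\end{proof}

In \cite{JSSz} the bounds \eqref{eq:bounds} are derived from
$$\FF(X_\delta)\le2^{\mu(X)\cdot2^{\FF(X)}}\cdot\nu(X)^{\mu(X)\cdot\FF(X)^+},$$
where $\mu(X)$ and $\nu(X)$ are the suprema of $\lin(\overline S)$ and of $|\overline S|$, respectively, over the free sets $S$.
Theorem \ref{tm:LF} strengthens this, because $\lin(X)\le\FF(X)\cdot\mu(X)$ by \cite[Theorem 2.3]{JSSz}.

\smallskip

Our second bound rests on the following theorem of Dow and Juh\'asz \cite[Theorem 3.1]{DJ}. All closures in it are taken in $X$.

\begin{theorem}[Dow and Juh\'asz]\label{tm:DJ}
Assume PFA. Let $X$ be a space, $Y\subs X$ and $\mc A\subs[Y]^\omega$. For countable $\mc A_0\subs\mc A$ put
$Z(\mc A_0)=Y\cap\bigcap\{\overline A:A\in\mc A_0\}$. Suppose that
\begin{enumerate}[(1)]
\item all the sets $Z(\mc A_0)$ are non-empty;
\item every $y\in Y$ has an open neighbourhood $U$ with $\overline U\cap\overline A=\empt$ for some $A\in\mc A$;
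\item every $H\subs Y$ that meets all the sets $Z(\mc A_0)$ includes a member of $\mc A$.
\end{enumerate}
Then some uncountable subset of $Y$ is free in $X$.
\end{theorem}

Dow and Juh\'asz take for $\mc A$ the countable sets that accumulate to a point $p$ outside an elementary submodel.
In our situation there need not be any such sets. We use instead the sets that the submodel cannot separate from $p$, and the
inequality $\lin(X)\le2^{\FF(X)}$ for $T_3$-spaces \cite[Corollary 2.4]{JSSz} makes these behave in the same way.

\begin{theorem}\label{tm:PFA}
Assume PFA. If $X$ is $T_3$, $\FF(X)=\omega$ and $\lambda=\lambda^\omega$ is infinite, then $\lin(X_\lambda)\le\lambda$.
\end{theorem}

\begin{proof}
Let $\mc G$ be a cover of $X$ by $G_\lambda$-sets, and let $M$ be an $\omega$-closed elementary submodel of size $\lambda$ with
$\lambda\cup\{\lambda,\mc G\}\subs M$. Every element of $M$ of size at most $\lambda$ is a subset of $M$, and $\lin(X)\le\cont\le\lambda$.
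Suppose that $p\notin\bigcup(\mc G\cap M)$, and put $Y=X\cap M$. Each $y\in Y$ lies in a member of $\mc G\cap M$, and therefore has an open
neighbourhood in $M$ that omits $p$.

Let $\mc C$ be the family of closed sets in $M$ that contain $p$, and let $\mc V$ be the family of open sets in $M$ that include a member of $\mc C$. Put
$$\mc A=\{A\in[Y]^{\le\omega}:\overline A\cap C\ne\empt\text{ for all }C\in\mc C\}.$$
By the previous paragraph all members of $\mc A$ are infinite. We make three observations.

\smallskip

(a) {\em If $A\in\mc A$ and $V\in\mc V$, then $A\cap V\in\mc A$.}
Take $C'\in\mc C$ with $C'\subs V$. For each $C\in\mc C$ the set $C\cap C'\in\mc C$ meets $\overline A$ but not $\overline{A\setm V}$, so it meets $\overline{A\cap V}$.

\smallskip

(b) {\em If a closed set $D\in M$ misses some $C\in\mc C$, then $D\cap\overline V=\empt$ for some $V\in\mc V$.}
By regularity and $\lin(C)\le\lambda$, there is a family of at most $\lambda$ pairs $\langle V',V\rangle$ of open sets, with
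$\overline{V'}\subs V$ and $\overline V\cap D=\empt$, whose first members cover $C$. We may take this family in $M$, and then each of its pairs is in $M$.
For a pair with $p\in V'$ we have $\overline{V'}\in\mc C$, hence $V\in\mc V$.

\smallskip

(c) {\em If $H\subs Y$ meets $\bigcap_{n<\omega}\overline{V_n}$ whenever $\{V_n:n<\omega\}\subs\mc V$, then $H$ includes a member of $\mc A$.}
Otherwise (b) applies to the closure of every countable subset of $H$. By Lemma \ref{lm:cover}, countably many sets $X\setm\overline V$ with $V\in\mc V$
then cover $H$, contrary to the assumption.

\smallskip

By elementarity (c) applies to $H=Y$, so we may fix some $B\in\mc A$. We check the conditions of Theorem \ref{tm:DJ}.

For (1), let $\{A_n:n<\omega\}\subs\mc A$. By elementarity it suffices to show that $\bigcap_n\overline{A_n}\ne\empt$. If this fails, then $X$ is covered by at most
$\lambda$ open sets each of which has closure disjoint from some $\overline{A_n}$. There is such a cover in $M$, and the closure of a member of it that contains $p$ belongs
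to $\mc C$. This contradicts the definition of $\mc A$.

For (2), let $y\in Y$, and choose open sets $U,O\in M$ with $y\in U$, $\overline U\subs O$ and $p\notin O$. As $X\setm O\in\mc C$, by (b) there is $V\in\mc V$
with $\overline U\cap\overline V=\empt$. By (a), the set $A=B\cap V$ is as needed.

Finally, if $\{V_n:n<\omega\}\subs\mc V$, then $\mc A_0=\{B\cap V_n:n<\omega\}\subs\mc A$ and $Z(\mc A_0)\subs\bigcap_n\overline{V_n}$. So (3) follows from (c).

Theorem \ref{tm:DJ} now contradicts $\FF(X)=\omega$. Hence $\mc G\cap M$ covers $X$.
\end{proof}

\begin{corollary}\label{cr:PFA}
Under PFA, every $T_3$-space $X$ with $\FF(X)=\omega$ satisfies
$$\FF(X_\delta)\le\cont\quad\text{ and }\quad|X|\le\psi(X)^\omega.$$
\end{corollary}

\begin{proof}
We have $\lin(X_\delta)\le\lin(X_\cont)\le\cont$, and Bella and Spadaro \cite{BS} proved in ZFC that $\tig(X_\delta)\le\cont$ for every $T_3$-space with $\FF(X)=\omega$.
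This gives the first inequality. For the second, note that $X_\lambda$ is discrete for $\lambda=\psi(X)^\omega$.
\end{proof}

The real line shows that the first inequality is optimal. The second improves the main theorem of \cite{DJ}, which has $\w(X)$ in place of $\psi(X)$.

\section{The bound for $T_3$-spaces is sharp}

The examples of this section are built from the following variant of the HFD sets of Hajnal and Juh\'asz.

\begin{definition}
A sequence $\langle h_\xi:\xi<\theta\rangle$ of functions from $\kappa^+$ to $\omega$ is a {\em $\kappa$-HFD} if for every $B\in[\theta]^\kappa$ there is
$\beta<\kappa^+$ such that each finite partial function from $\kappa^+\setm\beta$ to $\omega$ is extended by $h_\xi$ for $\kappa$ many $\xi\in B$.
\end{definition}

The next lemma is essentially from \cite{HJ}. We include the argument for the form that we need.

\begin{lemma}\label{lm:HFD}
Assume GCH and let $\kappa$ be an infinite cardinal. Some forcing that preserves cardinals and GCH adds a $\kappa$-HFD of length $\kappa^{++}$.
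\end{lemma}

\begin{proof}
A condition is a quadruple $\langle A,\alpha,f,\mc D\rangle$, where $A\in[\kappa^{++}]^{\le\kappa}$, $\alpha<\kappa^+$, $f:A\times\alpha\to\omega$, and $\mc D$ is a set of at most
$\kappa$ pairs $\langle B,\beta\rangle$ with $B\in[A]^\kappa$ and $\beta\le\alpha$. We require that the set
$$B_\varepsilon=\{\xi\in B:\varepsilon\subs f(\xi,\cdot)\}$$
has size $\kappa$ whenever $\langle B,\beta\rangle\in\mc D$ and $\varepsilon$ is a finite partial function from $\alpha\setm\beta$ to $\omega$. Stronger conditions are larger in each coordinate.

The union of a decreasing sequence of at most $\kappa$ conditions is a condition. So is the union of two conditions with the same $\alpha$ whose functions agree on their common domain.
By the $\Delta$-system lemma the forcing is thus $\kappa^{++}$-CC. It is also $\kappa^+$-closed and has size $\kappa^{++}$, so it preserves cardinals and GCH and adds no new $\kappa$-sequences of ordinals.

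We may freely enlarge $A$, and we may add to $\mc D$ any pair $\langle B,\alpha\rangle$ with $B\in[A]^\kappa$. To pass from $\alpha$ to $\alpha+1$, use the disjoint refinement lemma to define
$f(\cdot,\alpha)$ so that it takes every value $\kappa$ times on each of the sets $B_\varepsilon$. It follows that the generic functions $f(\xi,\cdot)$ form a $\kappa$-HFD.
\end{proof}

\begin{theorem}\label{tm:T3}
If $2^\kappa=\kappa^+<\theta$ and there is a $\kappa$-HFD of length $\theta$, then there is a zero-dimensional $T_2$-space $X$ with
$\FF(X)=\kappa$, $\psi(X)=\omega$ and $|X|=\theta$.
\end{theorem}

\begin{proof}
Let $\langle h_\xi:\xi<\theta\rangle$ be a $\kappa$-HFD. List all sequences of natural numbers of length less than $\kappa^+$ as $\langle s_\xi:\xi<\kappa^+\rangle$,
with repetitions, so that $s_\xi$ has length at most $\xi$. We define points $x_\xi$ of the Tychonoff power $(\omega+1)^{\kappa^+}$. For $\xi<\kappa^+$ let $x_\xi$ extend $s_\xi$, let
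$x_\xi(\xi)=\omega$, and let $x_\xi$ agree with $h_\xi$ at all other coordinates. For $\kappa^+\le\xi<\theta$ let $x_\xi=h_\xi$. Put $X=\{x_\xi:\xi<\theta\}$, and refine the product
topology on $X$ by isolating the points $x_\xi$ with $\xi\ge\kappa^+$.

This space is zero-dimensional and $T_2$. No function occurs $\kappa$ times in a $\kappa$-HFD, so $|X|=\theta$. For $\xi<\kappa^+$ the point $x_\xi$ is the only $x\in X$ with
$x(\xi)=\omega$, hence $\psi(X)=\omega$. Moreover, since any $\kappa$ of our modifications take place below some ordinal less than $\kappa^+$, we have:
\begin{enumerate}[$(**)$]
\item for each $B\in[X]^\kappa$ there is $\beta<\kappa^+$ such that the projection of $B$ to $(\omega+1)^{\kappa^+\setm\beta}$ is dense.
\end{enumerate}

Let $\langle a_i:i<\kappa^+\rangle$ be a one-to-one sequence in $X$, with range $A$. Take elementary submodels $M\in M'$ of size $\kappa$, both including $\kappa$ and containing this sequence,
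and put $\alpha=M\cap\kappa^+$ and $\alpha'=M'\cap\kappa^+$. Pick $a=x_\eta\in A\setm M'$. Then $\eta\ge\alpha'$, so $a\rest\alpha'$ does not take the value $\omega$ and equals some $s_\xi$.
Put $y=x_\xi$.

We claim that if $N\in\{M,M'\}$, $A'\in N$ and $a\in A'\subs X$, then $y\in\overline{A'\cap N}$. Indeed, $y$ has a base of neighbourhoods $O\cap O'\cap X$, where $O$ consists of the points
that agree with $y$ on a finite subset of $N\cap\kappa^+$, and $O'$ is an open set depending only on coordinates outside $N$. Here $a\in O\in N$ and $a\notin N$, so $|A'\cap O|>\kappa$.
Choose $B\in[A'\cap O]^\kappa\cap N$. Then $B\subs N$, and $(**)$ holds for $B$ with some $\beta\in N$, so $B$ meets $O'$. This proves the claim.

Applied to $M$ and $A$, and then to $M'$ and $A\setm M$, the claim shows that $y$ is in the closure of both $\{a_i:i<\alpha\}$ and $\{a_i:i\ge\alpha\}$. Thus $\FF(X)\le\kappa$.
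To obtain equality, take the topological sum of $X$ and a discrete space of size $\kappa$.
\end{proof}

For this space $X_\delta$ is discrete, so Lemma \ref{lm:HFD} yields the following.

\begin{corollary}\label{cr:T3}
Assume GCH and let $\kappa$ be an infinite cardinal. In a forcing extension that preserves cardinals and GCH there is a $T_3$-space $X$ with $\FF(X)=\kappa$, $\psi(X)=\omega$ and
$$\FF(X_\delta)=|X|=2^{2^{\FF(X)}}.$$
\end{corollary}

\section{The bound for $T_2$-spaces is sharp}

Throughout this section we assume that
\begin{equation}\label{eq:kappa}
\text{either $\kappa=\omega$, or $\kappa$ is uncountable with $2^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$.}
\end{equation}
We put $\lambda=2^{2^\kappa}$ and let $\varrho$ be the least cardinal with $2^\varrho>\lambda$. Then $2^\kappa<\varrho\le\lambda$ and $2^{<\varrho}=\lambda$.
Also, $\varrho$ is regular, for otherwise the Bukovsk\'y--Hechler theorem would give $2^\varrho=\lambda$.

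From \cite{JShSSz} we take the idea of destroying a free sequence by a point that is the limit of two ultrafilters, as well as the use of weak P-points.
The space built there has a point for each pair of its countable subsets, which limits its size to $2^\cont$. We shall use the branches of a tree with $\lambda$ nodes
as isolated points, and each added point will serve many sequences of branches at once. The added points are arranged in $\omega$ layers, each of which destroys the long free sequences
of the previous one.

For an ultrafilter $u$ on $\kappa$, ``for $u$-many $i$'' means ``for all $i$ in some member of $u$''. The image of $u$ under a map $t$ is $t(u)$, and the $u$-limit of
ultrafilters $v_i$ $(i<\kappa)$ on a common set is $\{a:a\in v_i\text{ for $u$-many }i\}$.

\begin{lemma}\label{lm:uf}
There is a set $\mc U$ of $\lambda$ uniform and countably incomplete ultrafilters on $\kappa$ with the following property. If $\mc V\in[\mc U]^{\le\kappa}$ and $t_u$ is a one-to-one function
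on $\kappa$ for each $u\in\mc V$, then there are sets $a_u\in u$ whose images $t_u[a_u]$ are pairwise disjoint.
\end{lemma}

\begin{proof}
It is enough to consider functions $t_u$ with values in $\kappa$.

Let first $\kappa=\omega$. By Kunen \cite{K}, the space $\omega^*$ has $2^\cont$ weak P-points, that is, points that are not accumulation points of any countable subset of $\omega^*$.
Call two ultrafilters equivalent if a one-to-one function defined on a member of one of them maps it to the other. Each class has size at most $\cont$, so there is a set $\mc U$ of $2^\cont$
pairwise inequivalent weak P-points. The ultrafilters $t_u(u)$ $(u\in\mc V)$ are then distinct weak P-points. They form a countable discrete subspace of $\omega^*$, and so they have
pairwise disjoint members.

Now let $2^\kappa=\kappa^+$. A {\em task} is a sequence $\langle\langle p_j,t_j\rangle:j<\kappa\rangle$, where the $p_j$ are distinct $0$--$1$ sequences of a common length less than $\kappa^+$ and the
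$t_j:\kappa\to\kappa$ are one-to-one. Enumerate the tasks as $\langle\langle p_{\xi,j},t_{\xi,j}\rangle:j<\kappa\rangle$ for $\xi<\kappa^+$, and fix a decreasing sequence of sets $c_n\in[\kappa]^\kappa$ $(n<\omega)$ with empty intersection.
We define $b_{\xi,j}\subs\kappa$ by recursion on $\xi$. Let $\mc E_\xi$ consist of those finite intersections of sets $c_n$ and $b_{\eta,j}$ $(\eta<\xi)$ that have size $\kappa$. By the disjoint refinement lemma there are
pairwise disjoint sets $d_{j,E}\subs t_{\xi,j}[E]$ of size $\kappa$, for $j<\kappa$ and $E\in\mc E_\xi$. Put
$$b_{\xi,j}=t_{\xi,j}^{-1}\Big[\bigcup\{d_{j,E}:E\in\mc E_\xi\}\Big].$$
Then $|b_{\xi,j}\cap E|=\kappa$ for all $E\in\mc E_\xi$, and the sets $t_{\xi,j}[b_{\xi,j}]$ $(j<\kappa)$ are pairwise disjoint.

For $f:\kappa^+\to2$ consider the family $\{c_n:n<\omega\}\cup\{b_{\xi,j}:p_{\xi,j}\subs f\}$. Each $\xi$ contributes at most one set, so by induction all finite intersections from this family have size $\kappa$.
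Extend it to a uniform ultrafilter $u_f$. Any $\kappa$ distinct functions $f_j$ have distinct restrictions to some ordinal less than $\kappa^+$, and these restrictions, together with any one-to-one maps $t_j$,
form a task. This gives the required sets. Taking identity maps, we also see that the $2^{\kappa^+}=\lambda$ ultrafilters $u_f$ are distinct.
\end{proof}

Let $T$ be the set of $0$--$1$ sequences of length less than $\varrho$, and $Z$ the set of those of length $\varrho$. Thus $|T|=\lambda$ and $|Z|=2^\varrho$.
We write $\ell(s)$ for the length of $s$, and $s\wedge t$ for the {\em meet} of $s$ and $t$, their longest common initial segment. For $s\in T$ let $[s]=\{z\in Z:s\subs z\}$.

\begin{definition}
A family $\langle s_i:i\in J\rangle$ in $T\cup Z$ {\em approaches} $s\in T$ if the ordinals $\delta_i=\ell(s_i\wedge s)$ are distinct and form a cofinal subset of $\ell(s)$ of order type $\kappa$.
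Such a family is a {\em chain} if $s_i\subs s$ for all $i$, and a {\em comb} if $s_i\subs s$ for no $i$.
\end{definition}

Here $s$ is determined by the family, being the union of the meets $s_i\wedge s_j$ with $i\ne j$. A subfamily of size $\kappa$ of a chain or a comb is again one.

\begin{lemma}\label{lm:tame}
Let $m<\omega$, and let $s^c_i\in T\cup Z$ for $c<m$ and $i<\kappa^+$. Then there is $J\in[\kappa^+]^\kappa$ such that each of the families $\langle s^c_i:i\in J\rangle$ is constant, a chain, or a comb.
\end{lemma}

\begin{proof}
After passing to $\kappa^+$ of the indices, each sequence $\langle s_i^c:i<\kappa^+\rangle$ is constant or one-to-one. We may discard the constant ones and assume $m>0$.
It suffices to find $J$ of size $\kappa$ and $t^c\in T\cup Z$ such that, for each $c$, the meets $s^c_i\wedge t^c$ $(i\in J)$ are distinct. Indeed, treating one $c$ after the other, we then shrink $J$
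so that the lengths of these meets have order type $\kappa$, and so that $s_i^c\subs t^c$ holds for all or for no $i\in J$. The supremum $\delta$ of the lengths is less than $\varrho$, and the family approaches $t^c\rest\delta$.

\smallskip

{\em Case 1: $\kappa$ is regular.} Order $T\cup Z$ lexicographically, with each sequence preceding its proper extensions. The set of extensions of any $r\in T$ is then convex.
As $\kappa^{<\kappa}=\kappa$, the Erd\H{o}s--Rado theorem (see \cite{EHMR}) gives $\kappa^+\to(\kappa)^2_k$ for finite $k$. So there is a set $I$ of order type $\kappa$ on which all our sequences are monotone.
Let $t^c$ be the union of all $r\in T$ such that $r\subs s^c_i$ for all large enough $i\in I$.

For each $r$ the set $\{i\in I:s^c_i\wedge t^c=r\}$ is bounded in $I$. Otherwise, for some $e<2$, unboundedly many of its elements $i$ satisfy $r^\frown e\subs s^c_i$. By convexity so do all large enough $i\in I$,
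whence $r^\frown e\subs t^c$, which is absurd. As $\kappa$ is regular, we can now pick the elements of $J$ from $I$ by recursion.

\smallskip

{\em Case 2: $\kappa$ is singular.} By $2^{<\kappa}=\kappa$ and K\"onig's lemma, $\kappa$ is a strong limit cardinal. Call $J$ {\em good for $k<\kappa^+$} if, for each $c$, the meets $s^c_i\wedge s^c_k$ $(i\in J)$ are distinct.
Suppose that no $k$ has a good set of size $\kappa$, and choose a maximal good set $J_k$ for each $k$. There is an infinite $\sigma<\kappa$ such that $I=\{k:|J_k|\le\sigma\}$ has size $\kappa^+$.
If $J$ is good for $k\in I$, then by maximality each $i\in J$ has $s^c_i\wedge s^c_k=s^c_j\wedge s^c_k$ for some $c<m$ and $j\in J_k$. Hence $|J|\le\sigma$.

Put $d^c(i,j)=\ell(s^c_i\wedge s^c_j)$. By the Erd\H{o}s--Rado theorem for triples there is $H\subs I$ of order type $\sigma^++1$ such that, for each $c$, the same one of the relations $<$, $=$, $>$ holds between
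$d^c(i,j)$ and $d^c(j,k)$ for all $i<j<k$ in $H$. It cannot be $>$, as the ordinals are well-founded. If it were $=$, then $d^c$ would be constant on the pairs from the first $\omega$ elements of $H$.
This is impossible, since at most three $0$--$1$ sequences can have all their pairwise meets of the same length. So $d^c(i,j)<d^c(j,k)$, and therefore
$d^c(i,k)=d^c(i,j)<d^c(j,k)$. For $k=\max H$ this shows that $H\setm\{k\}$ is good for $k$, although it has size $\sigma^+$.
\end{proof}

The traces on $Z$ of the neighbourhoods of the added points will be controlled by the following filters.

\begin{definition}
A {\em germ} is a pair $g=\langle s,v\rangle$, where $s\in T$ has limit length and $v$ is an ultrafilter on $\varrho$ containing the interval $[\gamma,\ell(s))$ for each $\gamma<\ell(s)$. For $a\subs\varrho$ put
$$Z(s,a)=\{z\in Z\setm[s]:\ell(z\wedge s)\in a\}.$$
We let $\Phi(g)$ be the filter on $Z$ generated by the non-empty sets $Z(s,a)$ with $a\in v$.
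\end{definition}

\begin{lemma}\label{lm:germ}
\begin{enumerate}[(i)]
\item If $g=\langle s,v\rangle$ is a germ and $\gamma<\ell(s)$, then $[s\rest\gamma]\in\Phi(g)$.
\item If $g$ and $g'$ are distinct germs, then $\Phi(g)$ and $\Phi(g')$ have disjoint members.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $Z\big(s,[\gamma,\ell(s))\big)\subs[s\rest\gamma]$.

(ii) Let $g=\langle s,v\rangle$ and $g'=\langle s',v'\rangle$. If $s=s'$, use disjoint members of $v$ and $v'$. Otherwise we may assume that $\gamma=\ell(s\wedge s')<\ell(s')$.
By (i) the set $[s'\rest(\gamma+1)]$ is in $\Phi(g')$. It misses $Z(s,\varrho)\in\Phi(g)$ if $s\subs s'$, and it misses $[s\rest(\gamma+1)]\in\Phi(g)$ if not.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{tm:T2}
If $\kappa$ satisfies \eqref{eq:kappa}, then there is a $T_2$-space $X$ with $\FF(X)=\kappa$, $\psi(X)\le\kappa$ and
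$$\FF(X_\delta)=|X|=2^\varrho>2^{2^\kappa}.$$
\end{theorem}

\begin{proof}
The underlying set will be $Z\cup Y$, where $Y\subs\lambda$ is the disjoint union of layers $Y_n$ $(1\le n<\omega)$. Fix $\mc U$ as in Lemma \ref{lm:uf}. Each $y\in Y_n$ will carry an ultrafilter $u_y\in\mc U$ and,
for every $0$--$1$ sequence $\sigma$ of length $n$, a germ $g_\sigma(y)=\langle s_\sigma(y),v_\sigma(y)\rangle$ with a {\em rank} $r_\sigma(y)\in\{1,\dots,n\}$.

\smallskip

{\em Legs and their limits.}
A {\em $0$-leg} consists of some $s\in T$ and a one-to-one map $\delta:i\mapsto\delta_i$ from $\kappa$ onto a cofinal subset of $\ell(s)$ of order type $\kappa$. Its {\em blocks} are the sets $B_i=Z(s,\{\delta_i\})$.
Its {\em $\empt$-limit along $u\in\mc U$} is $\langle s,\delta(u)\rangle$, with rank $1$.

For $n\ge1$, an {\em $n$-leg} is a one-to-one sequence $\langle y_i:i<\kappa\rangle$ in $Y_n$ such that, for each $\sigma$ of length $n$, the rank $r=r_\sigma(y_i)$ does not depend on $i$, and
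$\langle s_\sigma(y_i):i<\kappa\rangle$ is constant, a chain, or a comb. Its blocks are the sets $B_i=\{y_i\}$. Given $\sigma$, let $s$ be the constant value of $\langle s_\sigma(y_i):i<\kappa\rangle$ or the node that it approaches.
The {\em $\sigma$-limit along $u\in\mc U$} of the leg is defined as follows.
\begin{enumerate}[(A)]
\item For a constant sequence or a chain it is $\langle s,v\rangle$, where $v$ is the $u$-limit of the $v_\sigma(y_i)$. Its rank is $r+1$.
\item For a comb it is $\langle s,\delta(u)\rangle$, where $\delta:i\mapsto\delta_i=\ell(s_\sigma(y_i)\wedge s)$. Its rank is $1$.
\end{enumerate}
All these limits are germs, because $u$ is uniform.

A point $y\in Y_{n+1}$, for $n\ge0$, is specified by an ultrafilter $u_y\in\mc U$ and two $n$-legs $E_0$ and $E_1$, called the {\em legs of $y$}. For $e<2$ and $\sigma$ of length $n$, the germ $g_{e^\frown\sigma}(y)$ is the
$\sigma$-limit of $E_e$ along $u_y$, with the rank of that limit. We shall arrange that
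\begin{enumerate}[(R1)]
\item distinct points $y$ have distinct ultrafilters $u_y$;
\item distinct points have no germ in common;
\item for every $n$, any two $n$-legs are the legs of some point of $Y_{n+1}$.
\end{enumerate}

The next claim uses only (R1), so it is available at every stage of the construction.

\smallskip

{\bf Claim 1.} {\em Let $n\ge1$, let $\sigma$ have length $n$, and let $D\in[Y_n]^{\le\kappa}$ be such that $r_\sigma(y)$ has the same value $r$ for all $y\in D$. Then the ultrafilters $v_\sigma(y)$ $(y\in D)$ have pairwise disjoint members.}

\smallskip

We use induction on $r$. If $r=1$, then each $v_\sigma(y)$ is the image of $u_y$ under a one-to-one map, and Lemma \ref{lm:uf} applies. Let $r>1$ and $\sigma=e^\frown\tau$. Then $v_\sigma(y)$ is the $u_y$-limit of
the $v_\tau(y_i)$, where $\langle y_i:i<\kappa\rangle$ is the leg $E_e$ of $y$ and $r_\tau(y_i)=r-1$. By Lemma \ref{lm:uf} there are $a_y\in u_y$ such that the sets $D_y=\{y_i:i\in a_y\}$ are pairwise disjoint.
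By the inductive hypothesis there are pairwise disjoint sets $b_x\in v_\tau(x)$ for $x\in\bigcup_{y\in D}D_y$. The sets $\bigcup_{x\in D_y}b_x\in v_\sigma(y)$ prove the claim.

\smallskip

It follows that for a fixed leg and a fixed $\sigma$ there are pairwise disjoint sets $b_i\subs\varrho$ $(i<\kappa)$ such that, for every $u\in\mc U$, the $\sigma$-limit $\langle s,v\rangle$ along $u$ satisfies
\begin{equation}\label{eq:blocks}
\bigcup_{i\in a}b_i\in v\quad\Longleftrightarrow\quad a\in u\qquad(a\subs\kappa).
\end{equation}
Indeed, in case (A) we use Claim 1, and for limits of rank $1$ we take $b_i=\{\delta_i\}$. In particular, distinct $u$ give distinct limits, and $v$ is countably incomplete.

\smallskip

{\em The recursion.}
Since $|T|=\lambda=\lambda^\kappa$, we can list in type $\lambda$ all pairs of $0$-legs and all pairs of $\kappa$-sequences in $\lambda$, with each pair occurring cofinally often. Let $\xi<\lambda$.
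If the $\xi$th pair consists of two $0$-legs, or of two $n$-legs made up of points created before step $\xi$, then we put $\xi$ into $Y_1$ or $Y_{n+1}$, respectively, with this pair as its legs. Otherwise we do nothing.
Fewer than $\lambda$ ultrafilters and germs have been used before step $\xi$, and each of the finitely many limits of the two legs is a one-to-one function of $u\in\mc U$.
So $u_\xi$ can be chosen in accordance with (R1) and (R2). As $\cf(\lambda)>\kappa$, in the end (R3) holds too.

\smallskip

{\em The topology.}
Declare $O\subs X=Z\cup Y$ open if, for every $y\in O\cap Y$ and each of the two legs of $y$, the block $B_i$ of that leg is included in $O$ for $u_y$-many $i$. This is a topology in which the points of $Z$ are isolated.
For $y\in Y$ let $\Phi(y)$ be the intersection of the finitely many filters $\Phi(g_\sigma(y))$, and for $U\subs Z$ put
$$U^\sharp=U\cup\{y\in Y:U\in\Phi(y)\}.$$

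{\bf Claim 2.} {\em Each set $U^\sharp$ is open.}

\smallskip

Let $y\in U^\sharp\cap Y$ and fix a leg of $y$. If it is a $0$-leg, then $U\supset Z(s,a)$ for some $a\in\delta(u_y)$, and so $B_i\subs U$ for $u_y$-many $i$.
Suppose that it is an $n$-leg $\langle y_i:i<\kappa\rangle$ with $n\ge1$. Let $\sigma$ have length $n$, let $\langle s,v\rangle$ be the $\sigma$-limit along $u_y$, and take $a\in v$ with $Z(s,a)\subs U$.
In case (A), for $u_y$-many $i$ we have $a\in v_\sigma(y_i)$, while $Z(s_\sigma(y_i),a)\subs Z(s,a)$ because $s_\sigma(y_i)\subs s$. In case (B), for $u_y$-many $i$ we have $\delta_i\in a$, and then
$$U\supset Z(s,\{\delta_i\})=[s_\sigma(y_i)\rest(\delta_i+1)]\in\Phi(g_\sigma(y_i))$$
by Lemma \ref{lm:germ}(i). So in both cases $U\in\Phi(g_\sigma(y_i))$ for $u_y$-many $i$. There are finitely many $\sigma$, hence $y_i\in U^\sharp$ for $u_y$-many $i$, and the claim is proved.

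\smallskip

Let $y\in Y$. Each $v_\sigma(y)$ contains a decreasing sequence $\langle a^\sigma_k:k<\omega\rangle$ with empty intersection. The sets $U_k=\bigcup_\sigma Z(s_\sigma(y),a^\sigma_k)$ belong to $\Phi(y)$ and have empty intersection. Therefore
\begin{equation}\label{eq:Gdelta}
y\in\bigcap_{k<\omega}U_k^\sharp\subs Y.
\end{equation}
In particular, any $z\in Z$ is separated from $y$ by the open sets $\{z\}$ and $U_k^\sharp$ for some $k$. If $y,y'\in Y$ are distinct, then by (R2) and Lemma \ref{lm:germ}(ii) there are disjoint sets $U\in\Phi(y)$ and $U'\in\Phi(y')$,
and then $U^\sharp$ and $(U')^\sharp$ are disjoint as well. So $X$ is $T_2$.

By \eqref{eq:Gdelta} the discrete set $Z$ is closed in $X_\delta$, hence $\FF(X_\delta)=|X|=2^\varrho$. Next, let $D(y)$ be the smallest subset of $Y$ that contains $y$ and, with each of its points outside $Y_1$, all the terms of the legs
of that point. Then $|D(y)|\le\kappa$ and $Z\cup D(y)$ is open. Together with \eqref{eq:Gdelta} this gives $\psi(X)\le\kappa$.

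\smallskip

It remains to show that no sequence $\langle x_\alpha:\alpha<\kappa^+\rangle$ is free in $X$. We may assume that it is one-to-one and, passing to a subsequence, that it lies in $Y_n$ for a single $n$, where $Y_0=Z$.
If $n\ge1$, we may also assume that the ranks $r_\sigma(x_\alpha)$ do not depend on $\alpha$. For every $\beta<\kappa^+$ there are then an $n$-leg and ordinals $\alpha_i\ge\beta$ such that $x_{\alpha_i}$ is in its block $B_i$ for all $i<\kappa$.
Indeed, if $n\ge1$, apply Lemma \ref{lm:tame} to the nodes $s_\sigma(x_\alpha)$ with $\alpha\ge\beta$. If $n=0$, apply it to the points $x_\alpha$ themselves; it yields a comb, and a comb in $Z$ determines a $0$-leg.

Choose such a leg $E_0$ for $\beta=0$. Let $\beta<\kappa^+$ exceed all the ordinals $\alpha_i$ used for $E_0$, and choose such a leg $E_1$ for $\beta$. By (R3) some point $y$ has the legs $E_0$ and $E_1$.
Every neighbourhood of $y$ includes a block of each of them, so
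$$y\in\overline{\{x_\alpha:\alpha<\beta\}}\cap\overline{\{x_\alpha:\alpha\ge\beta\}}.$$
Thus $\FF(X)\le\kappa$, and equality is achieved by adding a clopen discrete set of size $\kappa$.
\end{proof}

If $2^{<\lambda}=\lambda$, then $\varrho=\lambda$. So Theorem \ref{tm:T2} has the following consequences.

\begin{corollary}\label{cr:T2}
\begin{enumerate}[(i)]
\item There is, in ZFC, a $T_2$-space $X$ with $\FF(X)=\psi(X)=\omega$ and $\FF(X_\delta)=|X|>2^\cont$. If $2^\cont=\cont^+$, then $\FF(X_\delta)=2^{2^\cont}$.

\smallskip

\item Under GCH, for every infinite cardinal $\kappa$ there is a $T_2$-space $X$ with $\FF(X)=\kappa$ and
$$\FF(X_\delta)=2^{2^{2^{\FF(X)}}}.$$
\end{enumerate}
\end{corollary}

The examples also bear on the other inequalities of \cite{JSSz}. By Theorem \ref{tm:LF}, the spaces in (ii) attain the bound $\lin(X)\le2^{2^{\FF(X)}}$. The spaces of Corollary \ref{cr:T3} attain
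the bound $|X|\le2^{2^{\FF(X)\cdot\psi_c(X)}}$, and (i) shows that in this bound the closed pseudocharacter $\psi_c$ cannot be replaced by $\psi$.

Some questions about what can be done in ZFC alone remain open. We do not know whether the value $2^{2^\cont}$ in (i) is reached in every model, nor whether \eqref{eq:kappa} can be omitted from Theorem \ref{tm:T2}.
Nor do we know whether ZFC proves the existence of a $T_3$-space with $\FF(X_\delta)>2^{\FF(X)}$; under PFA such a space must have $\FF(X)>\omega$, by Corollary \ref{cr:PFA}.

\end{document}
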